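\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CCC}{\mathbf{C}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\Rstar}{R^{\star}}
\newcommand{\Drc}{D_{\mathrm{rc}}}
\newcommand{\Rrc}{R_{\mathrm{rc}}}
\newcommand{\Dwf}{D_{\mathrm{wf}}}
\newcommand{\Rwf}{R_{\mathrm{wf}}}
\newcommand{\DDrc}{\mathbf{D}_{\mathrm{rc}}}
\newcommand{\RRrc}{\mathbf{R}_{\mathrm{rc}}}
\newcommand{\RRwf}{\mathbf{R}_{\mathrm{wf}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{A short proof that metric universality costs at most 0.11 bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

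\begin{document}
\maketitle

\begin{abstract}
When a weight vector $W$ is quantized for use in an inner product $W^\top X$, the error is a quadratic form determined by the statistics of $X$. Harbuzova, Ordentlich and Polyanskiy showed that, for Gaussian $W$, one codebook comes within $0.11$ bit per dimension of the waterfilling bound for all such forms at once. We give a short, self-contained proof. Our codewords are central projections of uniform points on a sphere, that is, Cauchy vectors. The points that yield good codewords are cut out of the sphere by a cylinder, and their area is at least that of their shadow. This replaces the large deviations estimate, the transmitted scale factor and the perturbation analysis of the original proof. The constant comes from one scalar inequality that can be checked by hand. The conclusion is also slightly stronger, since the loss in distortion is multiplicative instead of additive.
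\end{abstract}

\section{Introduction}

A neuron with weights $W\in\R^n$ responds to an input $X$ by computing $W^\top X$. Suppose that, to save memory, we replace $W$ by a point $c$ of a finite \emph{codebook} $\CCC\subset\R^n$. If $\Sigma=\E[XX^\top]$, the mean squared error of the output is
\[
 d_\Sigma(W,c)=(W-c)^\top\Sigma\,(W-c).
\]
For $W\sim\N(0,I_n)$, the \emph{distortion} of the codebook is
\[
 D(\CCC,\Sigma)=\frac1n\,\E_W\Big[\min_{c\in\CCC}d_\Sigma(W,c)\Big].
\]
Even a codebook designed for $\Sigma$ needs $\RRwf(\Sigma,D)$ bits per coordinate to reach distortion $D$, where $\RRwf$ is the waterfilling function recalled in Section~\ref{sec:main}. A codebook built into hardware has to serve every $\Sigma$. Harbuzova, Ordentlich and Polyanskiy~\cite{HOP} discovered that this costs very little.

\begin{theorem}[Universality Costs at Most $0.11$ Bit]\label{thm:main}
For every $R>0$ and $n\ge n_0(R)$, some codebook $\CCC\subset\R^n$ with at most $2^{nR}$ points satisfies
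\[
 R\le \RRwf\big(\Sigma,D(\CCC,\Sigma)\big)+0.11
 \qquad\text{for all nonzero }\Sigma\succeq0 .
\]
\end{theorem}

In~\cite{HOP} this statement is informal. It is made precise there by two theorems: a random codebook attains a certain rate-distortion curve for all $\Sigma$, and that curve is within $0.11$ bit of waterfilling. We give new proofs of both, and obtain Theorem~\ref{thm:main} exactly as written above.

\paragraph{Paper organization.}
Section~\ref{sec:main} states the two results and compares their proofs with earlier work. Section~\ref{sec:overview} explains the geometry. The appendices contain the complete proofs, which use none of the cited results. Appendix~\ref{app:worst} treats all vectors in a ball, Appendix~\ref{app:gauss} averages over Gaussian $W$, and Appendix~\ref{app:gap} bounds the gap and deduces Theorem~\ref{thm:main}.

\section{Main results and discussion}\label{sec:main}

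Throughout, $\Sigma\succeq0$ is a nonzero $n\times n$ matrix with eigenvalues $\lambda_1,\dots,\lambda_n$, and $\log$ is to base $2$. The waterfilling curve, with parameter $t>0$, is
\begin{equation}\label{eq:wf}
 \Dwf(\Sigma,t)=\frac1n\sum_i\min\{\lambda_i,t\},\qquad
 \Rwf(\Sigma,t)=\frac1{2n}\sum_i\log\max\{1,\lambda_i/t\}. \tag{WF}
\end{equation}
It is the benchmark for a decoder that knows $\Sigma$; see \cite[Proposition~2.1]{HOP}. The random-coding curve of~\cite{HOP}, with parameter $T>0$, is
\begin{equation}\label{eq:rc}
 \Drc(\Sigma,T)=\frac1n\sum_i\frac{\lambda_i}{1+\lambda_iT},\qquad
 \Rrc(\Sigma,T)=\frac1{2n}\sum_i\log(1+\lambda_iT). \tag{RC}
\end{equation}
We write $\RRwf(\Sigma,D)$ and $\RRrc(\Sigma,D)$ for the rates at which the two curves have distortion $D$, and $\DDrc(\Sigma,R)$ for the distortion of \eqref{eq:rc} at rate $R$.

\begin{theorem}[Main Result I: A Universal Codebook]\label{thm:code}
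Fix $\Rstar,B>0$ and let $M=\lceil n^{B+8}2^{n\Rstar}\rceil$. Draw $(u_1,s_1),\dots,(u_M,s_M)$ independently and uniformly from the unit sphere of $\R^n\times\R$, and put
\begin{equation}\label{eq:code}
 \CCC=\{0\}\cup\Big\{\frac{u_j}{n s_j}:\ 1\le j\le M\Big\}.
\end{equation}
If $n\ge n_0(\Rstar,B)$, then with probability at least $1-\exp(-n^B)$,
\[
 D(\CCC,\Sigma)\le\Big(1+\frac1n\Big)\DDrc(\Sigma,\Rstar)
 \qquad\text{for all nonzero }\Sigma\succeq0 .
\]
\end{theorem}

This contains \cite[Theorem~2 and Corollary~2.1]{HOP}, which are phrased in terms of an encoder and a decoder.

\begin{corollary}\label{cor:scheme}
Fix $\Rstar,\varepsilon,\eta,B>0$ and let $n\ge n_0(\Rstar,\varepsilon,\eta,B)$. For some $R\le\Rstar+\varepsilon$ there are an encoder $f(w,\Sigma,S)\in[2^{nR}]$ and a decoder $g(j,S)\in\R^n$ such that, with probability at least $1-\exp(-n^B)$ over $S\sim\mathrm{Unif}[0,1]$, all nonzero $\Sigma\succeq0$ satisfy
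\[
 \frac1n\,\E_W\Big[d_\Sigma\big(W,g(f(W,\Sigma,S),S)\big)\Big]\le\DDrc(\Sigma,\Rstar)+\eta\,\frac{\tr\Sigma}{n}.
\]
\end{corollary}

\begin{proof}
Generate \eqref{eq:code} from the digits of $S$. Let $f$ return the first index of a $d_\Sigma$-nearest codeword, and let $g$ look it up. The rate is $\frac1n\log(M+1)=\Rstar+O(\frac{\log n}{n})$. Since $\DDrc(\Sigma,\Rstar)\le\frac1n\tr\Sigma$, Theorem~\ref{thm:code} gives the bound once $n\ge1/\eta$.
\end{proof}

The second result is \cite[Theorem~3]{HOP}, with a constant in closed form.

\begin{theorem}[Main Result II: The Gap to Waterfilling]\label{thm:gap}
For every $n$, every nonzero $\Sigma\succeq0$ and every $0<D<\frac1n\tr\Sigma$,
\[
 \RRrc(\Sigma,D)-\RRwf(\Sigma,D)\le\kappa:=\frac{5}{66\ln2}<0.1094 .
\]
\end{theorem}

\paragraph{Discussion and open questions.}
The table shows what takes the place of each part of the original argument.

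\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.16\textwidth}|p{0.43\textwidth}|p{0.31\textwidth}}
 Task & In \cite[Appendices B--E]{HOP} & Here\\ \hline
 Success of one codeword & Exponential tilting, data processing and a variance bound & Projection does not increase area\\
 Codebook scale & Optimized for $(W,\Sigma)$, quantized and transmitted & Not needed\\
 All $\Sigma$ at once & Nets of eigenbases and spectra; stability of $T$, of the scale and of both distortions; a bound on codeword norms & Rounding the entries of one matrix\\
 The constant & Three reductions over spectral measures, then numerical maximization & One scalar inequality
\end{tabular}
\end{center}

The multiplicative error in Theorem~\ref{thm:code} matters when $\Sigma$ has low rank. If $\Sigma$ has rank one and trace $n$, both curves have distortion $2^{-2nR}$ at rate $R$, which is far below any fixed additive error $\eta$. This is why Theorem~\ref{thm:main} follows literally from Theorem~\ref{thm:code} but not from Corollary~\ref{cor:scheme}.

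The numerical maximization in~\cite{HOP} gives a worst-case gap of about $0.108$, so $\kappa$ gives away little. We do not address whether some other universal codebook has a smaller gap, or the question in~\cite{HOP} of finding an explicit and efficient one.

\paragraph{Related literature.}
The only earlier proof we know is that of~\cite{HOP}; the result is discussed further in~\cite{OP}. Besides the statements, we take three ideas from~\cite{HOP}: the target distortion $w^\top\Sigma(I+T\Sigma)^{-1}w$ for an individual vector $w$, a union bound over a very fine discretization, and the use of $0$ for atypical $w$.

Distortion measures known only to the encoder were studied by Martinian, Wornell and Zamir~\cite{MWZ}. Mahmood and Wagner~\cite{MW} treat finite alphabets by discretization, VC dimension and random coding. Drawing codewords from a mixture, so that no parameter has to be tuned, is the idea behind the Bayesian codebooks of Kontoyiannis and Zhang~\cite{KZ}.

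Random covering of spheres in source coding goes back to Wyner~\cite{Wyner} and Sakrison~\cite{Sak}. Lemma~\ref{lem:shadow} extends the classical bound of a spherical cap by its base; Adiceam and Zorin~\cite{AZ} also use cylinders to estimate the part of a sphere inside an ellipsoid. Our rounding step shows that a random sample meets every large set in a family. This is the viewpoint of the $\varepsilon$-net theorem of Haussler and Welzl~\cite{HW}, although we do not need that theorem.

\section{Technical Overview}\label{sec:overview}

\subsection{Codebook Distribution}

The codewords in~\cite{HOP} are isotropic Gaussian. Their best scale depends on $W$ and $\Sigma$, and much of the proof is spent controlling it. If $(u,s)$ is uniform on the sphere, then $u/s$ is distributed as a standard Gaussian vector divided by an independent standard Gaussian scalar. This is the multivariate Cauchy law. It mixes isotropic Gaussians of all scales, so the encoder has no scale to choose or send.

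\subsection{Geometric Intuition}

Fix $w$ and $\Sigma$, and put $H=I+T\Sigma$ and $A=I-H^{-1}$. Completing a square shows that the codeword $c=u/(ns)$ satisfies
\[
 T\,d_\Sigma(w,c)\le w^\top Aw+n^{-2}
 \quad\Longleftrightarrow\quad
 \big\|H^{1/2}(u-s\,nAw)\big\|\le1 .
\]
The right side describes a cylinder in $\R^{n+1}$. Its base in the hyperplane $s=0$ is an ellipsoid inside the unit ball, and $w$ affects only the direction of its axis.

Both coordinates of \eqref{eq:rc} can be read from this picture. The base fills a fraction $(\det H)^{-1/2}=2^{-n\Rrc(\Sigma,T)}$ of the ball, and the mean of $W^\top AW/T$ is $n\Drc(\Sigma,T)$.

\subsection{Sketch of Proof}

Every line of the cylinder meets the sphere. Hence the part of the sphere inside the cylinder has at least the area of the cylinder's cross-section, and one codeword succeeds with probability at least $2^{-n\Rrc(\Sigma,T)}/\mathrm{poly}(n)$. The pair $(w,\Sigma)$ enters only through the $n\times(n+1)$ matrix that defines the cylinder. After rounding there are $e^{O(n^3)}$ such matrices, so a further polynomial factor in the number of codewords serves all of them. Averaging over $W$ gives Theorem~\ref{thm:code}.

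For Theorem~\ref{thm:gap}, we attach a Lagrange multiplier to the constraint that the two distortions agree. The multiplier $1.65\,T$ works for every spectrum, so the bound can be checked one eigenvalue at a time.

\section*{Disclosure of LLM Assistance}
The proofs and the text were produced by an AI model. No step relies on machine computation.

\appendix

\section{Preliminaries and Notation}

We write $\|\cdot\|$ for the Euclidean norm, $\Ball_n$ for the closed unit ball of $\R^n$, and $\Sph$ for the unit sphere of $\R^n\times\R$. Points of $\Sph$ are written $\theta=(u,s)$. ``Large $n$'' means $n\ge n_0(\Rstar,B)$; the threshold never depends on $\Sigma$ or $w$.

Given a nonzero $\Sigma\succeq0$, let $T>0$ be the unique solution of $\Rrc(\Sigma,T)=\Rstar$, and put $H=I+T\Sigma$ and $A=I-H^{-1}$. Directly from \eqref{eq:rc},
\begin{equation}\label{eq:facts}
 \det H=2^{2n\Rstar},\qquad I\preceq H\preceq2^{2n\Rstar}I,\qquad
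 0\preceq A\preceq I,\qquad \frac{\tr A}{T}=n\DDrc(\Sigma,\Rstar).
\end{equation}

\section{Random Coding: Worst-Case $W$}\label{app:worst}

\begin{theorem}[All Vectors and All Metrics]\label{thm:pointwise}
For large $n$, with probability at least $1-\exp(-n^B)$, the codebook \eqref{eq:code} satisfies
\[
 \min_{c\in\CCC}d_\Sigma(w,c)\le\frac{w^\top Aw+n^{-2}}{T}
 \qquad\text{for all nonzero $\Sigma\succeq0$ and all $\|w\|\le n$.}
\]
\end{theorem}

\begin{lemma}[Shadow Bound]\label{lem:shadow}
Let $E\subseteq\Ball_n$ be a solid ellipsoid, let $v\in\R^n$, and let $(u,s)$ be uniform on $\Sph$. Then
\[
 \Pr[u-sv\in E]\ge\frac{1}{2(n+1)\sqrt{1+\|v\|^2}}\cdot\frac{\vol E}{\vol\Ball_n}.
\]
\end{lemma}

\begin{proof}
Let $G=\{(u,s)\in\Sph:u-sv\in E\}$, and let $\pi$ be the orthogonal projection onto $(v,1)^\perp$. For $x\in E$, the line $(x,0)+\R(v,1)$ contains a point of $\Ball_{n+1}$. It therefore meets $\Sph$, necessarily at a point of $G$. Thus $\pi(G)\supseteq\pi(E\times\{0\})$.

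The map $\pi$ does not increase $n$-dimensional area. On the hyperplane $s=0$ it multiplies area by $(1+\|v\|^2)^{-1/2}$, the cosine of the angle between the normals $(0,1)$ and $(v,1)$. So $G$ has area at least $\vol E/\sqrt{1+\|v\|^2}$. The whole sphere has area $(n+1)\vol\Ball_{n+1}\le2(n+1)\vol\Ball_n$, because $\Ball_{n+1}\subseteq\Ball_n\times[-1,1]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pointwise}}

To each pair $(\Sigma,w)$ with $\|w\|\le n$ we attach the vector $v=nAw$ and the $n\times(n+1)$ matrix $L$ defined by $L\theta=H^{1/2}(u-sv)$. By \eqref{eq:facts}, $\|v\|\le n^2$, and the entries of $L$ are at most $n^22^{n\Rstar}$ in absolute value.

\paragraph{Step 1: Good codewords come from a cylinder.}
Since $H-I=HA=A+AHA=T\Sigma$, expanding both sides shows that for every $c\in\R^n$,
\[
 T\,d_\Sigma(w,c)=w^\top Aw+\|H^{1/2}(c-Aw)\|^2-\|c\|^2 .
\]
Take $c=u/(ns)$, where $\theta=(u,s)\in\Sph$ and $s\ne0$. Then $c-Aw=(u-sv)/(ns)$ and $\|u\|^2=1-s^2$, so
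\[
 T\,d_\Sigma(w,c)=w^\top Aw+\frac1{n^2}+\frac{\|L\theta\|^2-1}{n^2s^2}.
\]
Almost surely all sample points $\theta_j=(u_j,s_j)$ have $s_j\neq0$. It is therefore enough to find, for each $L$, an index $j$ with $\|L\theta_j\|\le1$.

\paragraph{Step 2: A slightly thinner cylinder is still large.}
Let $E=(1-\frac1{2n})H^{-1/2}\Ball_n$. By \eqref{eq:facts}, $E\subseteq\Ball_n$ and $\vol E/\vol\Ball_n=(1-\frac1{2n})^n2^{-n\Rstar}\ge\frac12\,2^{-n\Rstar}$. For uniform $\theta$ and large $n$, Lemma~\ref{lem:shadow} gives
\begin{equation}\label{eq:p}
 \Pr\Big[\|L\theta\|\le1-\frac1{2n}\Big]\ge\frac{2^{-n\Rstar}}{4(n+1)\sqrt{1+n^4}}\ge p:=n^{-4}2^{-n\Rstar}.
\end{equation}

\paragraph{Step 3: Rounding and a union bound.}
Consider all $n\times(n+1)$ matrices $K$ whose entries are integer multiples of $n^{-3}$ of absolute value at most $n^22^{n\Rstar}$. For large $n$ there are at most $(2n^52^{n\Rstar}+1)^{n(n+1)}\le e^{n^4}$ of them. Put $Z_K=\{\theta\in\Sph:\|K\theta\|\le1-\frac1{4n}\}$. The probability that some $Z_K$ of uniform measure at least $p$ contains no sample point is at most
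\[
 e^{n^4}(1-p)^M\le\exp\big(n^4-n^{B+4}\big)\le\exp(-n^B)
\]
for large $n$. Suppose that this does not happen.

Given any $(\Sigma,w)$, round the entries of $L$ toward zero to obtain one of the matrices $K$. For large $n$ and all $\theta\in\Sph$ we have $\|(L-K)\theta\|\le\|L-K\|_F\le(n+1)n^{-3}\le\frac1{4n}$. Hence
\[
 \Big\{\theta\in\Sph:\|L\theta\|\le1-\frac1{2n}\Big\}\ \subseteq\ Z_K\ \subseteq\ \{\theta\in\Sph:\|L\theta\|\le1\}.
\]
By the first inclusion and \eqref{eq:p}, $Z_K$ has measure at least $p$, so it contains some $\theta_j$. By the second, $\|L\theta_j\|\le1$. \qed

\section{Random Coding: Gaussian $W$}\label{app:gauss}

\subsection{Proof of Theorem~\ref{thm:code}}

Let $\CCC$ satisfy the conclusion of Theorem~\ref{thm:pointwise}. When $\|W\|>n$ we use the codeword $0$, for which $d_\Sigma(W,0)\le\|W\|^2\tr\Sigma$. Since $W^\top AW\ge0$ has mean $\tr A$,
\[
 nD(\CCC,\Sigma)\le\frac{\tr A+n^{-2}}{T}+\rho_n\tr\Sigma,
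 \qquad\text{where }\rho_n=\E\big[\|W\|^2\,\mathbf 1\{\|W\|>n\}\big].
\]
We compare both error terms with $\tr A/T=n\DDrc(\Sigma,\Rstar)$. The eigenvalues $a_i$ of $A$ lie in $[0,1]$, so by \eqref{eq:facts}, for large $n$,
\[
 \tr A\ge1-\prod_i(1-a_i)=1-2^{-2n\Rstar}\ge\frac12,
 \qquad
 \tr\Sigma=\frac{\tr(HA)}{T}\le2^{2n\Rstar}\,\frac{\tr A}{T}.
\]
Also $x\le8e^{x/8}\le8e^{x/4-n^2/8}$ for $x>n^2$, and $\E e^{\|W\|^2/4}=2^{n/2}$. Hence $\rho_n\le8\cdot2^{n/2}e^{-n^2/8}$. For large $n$ we conclude that
\[
 \frac{D(\CCC,\Sigma)}{\DDrc(\Sigma,\Rstar)}\le1+\frac2{n^2}+2^{2n\Rstar}\rho_n\le1+\frac1n
\]
for every nonzero $\Sigma\succeq0$. \qed

\section{The Gap Between Waterfilling and Random Coding}\label{app:gap}

\begin{lemma}[Scalar Inequality]\label{lem:scalar}
Let $\mu=1.65$. For all $x\ge0$ and $0<y\le1$,
\[
 \ln\big((1+x)y\big)-\mu\Big(xy-\frac{x}{1+x}\Big)\le\frac1{4\mu}=\frac5{33}.
\]
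\end{lemma}

\begin{proof}
Put $r=(1+x)y$ and $a=x/(1+x)$. The left side is $F=\ln r-\mu a(r-1)$. Since $r\le1+x$, we have $1-1/r\le a\le1$.

If $r\le1$, use $a\le1$, then $\ln(\mu r)\le\mu r-1$, and finally $\mu^2=2.7225>e$:
\[
 F\le\ln r+\mu(1-r)\le\mu-1-\ln\mu<0.15<\frac5{33}.
\]
If $r=e^z>1$, then $a(r-1)\ge(r-1)^2/r=2\cosh z-2\ge z^2$. So $F\le z-\mu z^2\le\frac1{4\mu}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

Let $T>0$ be arbitrary and let $y_1,\dots,y_n\in(0,1]$. Apply Lemma~\ref{lem:scalar} to $(x,y)=(\lambda_iT,y_i)$, sum over $i$, and divide by $2n\ln2$. This shows that
\begin{equation}\label{eq:compare}
 \frac1n\sum_i\lambda_iy_i\le\Drc(\Sigma,T)
 \quad\Longrightarrow\quad
 \Rrc(\Sigma,T)\le\frac1{2n}\sum_i\log\frac1{y_i}+\kappa .
\end{equation}
Now choose $t$ and $T$ with $\Dwf(\Sigma,t)=\Drc(\Sigma,T)=D$. Take $y_i=\min\{1,t/\lambda_i\}$, read as $1$ when $\lambda_i=0$. By \eqref{eq:wf}, $\frac1n\sum_i\lambda_iy_i=D$ and $\frac1{2n}\sum_i\log(1/y_i)=\RRwf(\Sigma,D)$, so \eqref{eq:compare} is the required bound. Finally, $\ln2>0.693$ gives $\kappa<5/45.738<0.1094$. \qed

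\subsection{Proof of Theorem~\ref{thm:main}}

If $R\le0.11$, take $\CCC=\{0\}$. Otherwise fix a codebook satisfying the conclusion of Theorem~\ref{thm:code} with $\Rstar=R-0.0003$ and $B=1$. For large $n$ it has at most $2^{nR}$ points.

Let $\Sigma\succeq0$ be nonzero and put $D=D(\CCC,\Sigma)$. Then $0<D\le\frac1n\tr\Sigma$, because $\CCC$ is finite and contains $0$. Choose $t$ with $\Dwf(\Sigma,t)=D$ and $T$ with $\Rrc(\Sigma,T)=\Rstar$. By Theorem~\ref{thm:code}, the numbers $y_i=\min\{1,t/\lambda_i\}/(1+\frac1n)$ satisfy the hypothesis of \eqref{eq:compare}. Therefore
\[
 R-0.0003=\Rstar\le\RRwf(\Sigma,D)+\frac12\log\Big(1+\frac1n\Big)+0.1094 .
\]
For large $n$ the logarithmic term is at most $0.0003$, and so $R\le\RRwf(\Sigma,D)+0.11$. \qed

\end{document}
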